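\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm\alph*)},itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

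\begin{center}
{\large\bf MONOIDAL EQUIVALENCE AND EQUIVARIANT\\[2pt]
KASPAROV THEORY: A PROOF BY AVERAGING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf R\'esum\'e}
\medskip

Baaj et Crespo ont montr\'e qu'une \'equivalence mono\"idale entre groupes
quantiques localement compacts r\'eguliers identifie leurs cat\'egories
d'actions continues, ainsi que leurs cat\'egories de Kasparov. Nous en donnons
une d\'emonstration courte. On transporte l'op\'erateur d'un bimodule de
Kasparov en prenant sa moyenne contre un \'etat normal quelconque de l'objet
galoisien. Les deux \'equivalences proviennent d'une m\^eme identit\'e, tir\'ee
de la relation pentagonale. Ni produit crois\'e ni bidualit\'e n'interviennent.

\medskip
{\bf Keywords}: regular quantum groups, Galois objects, induction, equivariant
$KK$-theory.

\bigskip
\centerline{\bf Abstract}
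\medskip

Baaj and Crespo showed that a monoidal equivalence between regular locally
compact quantum groups identifies their categories of continuous actions, and
also their Kasparov categories. We give a short proof. The operator of a
Kasparov bimodule is transported by averaging it against an arbitrary normal
state of the Galois object. Both equivalences come from a single identity,
derived from the pentagon relation. Neither crossed products nor biduality are
used.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By the work of Bichon, De Rijdt and Vaes \cite{BRV}, a monoidal equivalence
between two compact quantum groups $G_1$ and $G_2$ is carried by an algebra on
which both of them act. De Commer \cite{DC1,DC2} made such bi-Galois objects the
basis of the locally compact theory, and gathered all the data in a colinking
groupoid $\cG$. Actions and their $K$-theory have been moved across a monoidal
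equivalence in several settings:

$\bullet$ In \cite{RV}, De Rijdt and Vander Vennet matched the actions of $G_1$
with those of $G_2$ in the compact case. Voigt \cite{V} then proved that
$KK^{G_1}$ and $KK^{G_2}$ are equivalent, a result recovered in \cite{AKK} by
means of tensor categories;

$\bullet$ In \cite{NT}, Neshveyev and Tuset deformed actions of locally compact
quantum groups by dual $2$-cocycles;

$\bullet$ In \cite{BC}, Baaj and Crespo treated arbitrary regular $G_1$ and
$G_2$. They proved that induction is an equivalence between the categories
$A^{G_1}$ and $A^{G_2}$ of continuous actions, and that $KK^{G_1}$ and
$KK^{G_2}$ are equivalent. Their proof goes through an irreducibility theorem
for measured quantum groupoids, crossed products by $\cG$, a Takesaki--Takai
duality for $\cG$, and an analysis of the double crossed product;

$\bullet$ In \cite{Cr2}, building on \cite{BC,Cr1}, Crespo gave a second proof
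of the equivalence of Kasparov categories. It is an application of an
equivariant $KK$-theory which he develops for measured quantum groupoids on a
finite basis.

\medskip
The purpose of this article is to prove the theorem of Baaj and Crespo, under the
same hypotheses, without these theories (Theorems \ref{thA}, \ref{thB} and
\ref{thC}). Nor do we use the Cuntz picture or the universal property of $KK^G$
established in \cite{NV}.

The obstacle in $KK$-theory is that the operator of a Kasparov bimodule
$(\cE_1,F_1)$ is only almost invariant, so that $F_1\ot1$ need not act on the
induced module $\cE_2$. In \cite{BC} the bimodule is stabilized to make the
operator invariant, and the duality for $\cG$ serves to undo the stabilization on
the other side. We do not stabilize. If $S_{21}$ denotes the C*-algebra of the
Galois object, the induced module comes with a *-homomorphism
$\delta_1^2:\cL(\cE_1)\to\cL(\cE_2\ot S_{21})$, and we put
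\[
F_2=(\id\ot\omega)\,\delta_1^2(F_1),
\]
where $\omega$ is \emph{any} normal state. The proof has three steps:

-- regularity passes from $G_1$ and $G_2$ to $\cG$ by the pentagon relation
alone;

-- it yields an identity between two closed linear spans (Proposition
\ref{exchange}). One case of this identity gives the equivalence of actions.
Another shows that $\delta_1^2(F_1)-F_2\ot1$ is locally compact, whence
$(\cE_2,F_2)$ is a Kasparov bimodule;

-- going to $G_2$ and back replaces $F_1$ by an average over $G_1$, which is a
locally compact perturbation of $F_1$. Bijectivity therefore requires no Kasparov
product.

\noindent
We then check directly that Kasparov products are preserved.

The inputs are De Commer's description of $\cG$ and the foundations of
equivariant $KK$-theory \cite{BS1}, both recalled in Section 1. No result
established in \cite{BC,Cr1,Cr2} is used, but several ideas are borrowed. The
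definition of the induced algebra, the description of actions of $\cG$ by
components, the induction of modules through linking algebras and the statement
of Lemma \ref{reg} come from \cite{BC}. The pentagon computations of \S\ref{sreg}
are modelled on \cite[\S3]{BS2}. The case $T'=0$ of Proposition \ref{exchange} is
the argument of Baaj, Skandalis and Vaes \cite[Proposition 5.8]{BSV}, which is
also adapted in \cite{NT,BC,Cr1}. Our averaging maps are close to the
quantization maps of \cite{NT}, and averaging a Fredholm operator is a familiar
device for groups \cite{K}. What we add is the observation that the argument of
\cite{BSV} also transports almost invariance.

\medskip
The article is divided as follows:

-- Section 1 fixes the notations and states the known facts that we use;

-- Section 2 proves the identity mentioned above;

-- Section 3 applies it to subspaces and morphisms of $\cG$-algebras;

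-- Section 4 establishes the two equivalences.

\section{Reminders and notations}

\subsection{Preliminary notations}

$\bullet$ We write $[X]$ for the norm closed linear span of $X$. If $X$ and $Y$
are closed spaces of operators, $X\ot Y$ is the closed span of the elementary
tensors. Tensor products of von Neumann algebras are written $\bar\ot$.

$\bullet$ A vector $\xi$ of a Hilbert space $H$ is regarded as an operator
$\C\to H$, and $H^*$ is the set of the adjoints $\xi^*$. Thus $\cK(H,K)=[KH^*]$
and $\omega_{\xi,\eta}(x)=\xi^*x\eta$. Elementary tensors being total, a unitary
$U:H\ot K\to H'\ot K'$ can be \emph{absorbed} inside a closed span:
$U(H\ot K)=H'\ot K'$ and $(H'^*\ot K'^*)U=H^*\ot K^*$.

$\bullet$ Let $D$ be a C*-algebra and $S\subset B(H)$ a nondegenerate
C*-algebra. The slice maps $\id\ot\omega$, with $\omega$ normal, send
$M(D\ot S)$ to $M(D)$ and $D\ot S$ to $D$, and they separate points. By Cohen's
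factorization theorem, every normal $\omega$ is of the form
$\omega'(s\,\cdot\,s')$ with $\omega'$ normal and $s,s'\in S$.

$\bullet$ If $f:A\to M(B)$ is a possibly degenerate *-homomorphism, $f\ot\id$
extends to a *-homomorphism on the algebra of those $T\in M(A\ot S)$ for which
$T(1\ot S)$ and $(1\ot S)T$ lie in $A\ot S$. This extension commutes with slice
maps.

\subsection{Continuous actions and equivariant bimodules}\label{skk}

Let $G$ be a locally compact quantum group \cite{KV}, with reduced C*-algebra
$S=C_0(G)$ and left regular representation $W$. For a unitary
$U:H\ot K\to H\ot K'$, put
\[
\cC(U)=[(H^*\ot1)U(1\ot K)]\subset B(H,K').
\]
One says that $G$ is \emph{regular} if $\cC(W)=\cK(L^2(G))$ \cite{BS2,BSV}.

A \emph{$G$-algebra} is a C*-algebra $A$ with an injective coassociative
*-homomorphism $\delta_A:A\to M(A\ot S)$ such that
$[\delta_A(A)(1\ot S)]=A\ot S$. (Injectivity is required in \cite{NV,NT}, and
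tacitly in \cite{BC}.) A *-homomorphism $f:A\to M(B)$ is \emph{equivariant} if
$(f\ot\id)\delta_A=\delta_Bf$. The nondegenerate ones are the morphisms of the
category $A^G$.

The rest of this subsection is taken from \cite{BS1}. In $KK$-theory, algebras,
modules and commutators are $\mathbb Z/2$-graded, actions preserve the degree, and
$S$ is trivially graded.

A Hilbert $B$-module $\cE$ is \emph{equivariant} if $\cK(\cE\oplus B)$ is given
the structure of a $G$-algebra which fixes the projection onto $B$ and restricts
to $\delta_B$ on the corner $B$. We regard $\cE$ and $\cK(\cE)$ as corners too. An
equivariant \emph{$A$--$B$ bimodule} has in addition an equivariant
*-homomorphism $\pi:A\to\cL(\cE)$, which may be degenerate. Direct sums and
interior tensor products of equivariant bimodules are equivariant. For an
$A$--$B$ bimodule $\cE'$ and a $B$--$C$ bimodule $\cE''$, the action on
$\cE=\cE'\ot_B\cE''$ is characterized by the equivariance of
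\begin{equation}\label{rho}
\rho:\cK(\cE'\oplus B)\to\cL(\cE\oplus\cE''),\qquad
\begin{pmatrix}x&\xi\\ \eta^*&b\end{pmatrix}\mapsto
\begin{pmatrix}x\ot_B1&T_\xi\\ T_\eta^*&\pi''(b)\end{pmatrix},
\end{equation}
where $T_\xi\zeta=\xi\ot_B\zeta$.

\begin{notation}
For $x,y\in\cL(\cE)$ we write $x\sim y$ if $\pi(A)(x-y)\subset\cK(\cE)$. For any
C*-algebra $D$, the symbol $\sim$ in $\cL(\cE\ot D)$ refers to the representation
$\pi\ot\id$ of $A\ot D$. The operators $x\sim0$ form a closed right ideal.
\end{notation}

A \emph{Kasparov bimodule} $(\cE,F)$ consists of an equivariant $A$--$B$ bimodule,
countably generated over $B$, and an odd operator $F\in\cL(\cE)$ with
\begin{equation}\label{cycle}
[F,\pi(A)]\subset\cK(\cE),\qquad F^*\sim F,\qquad F^2\sim1,\qquad
\delta_{\cK(\cE)}(F)\sim F\ot1 .
\end{equation}
Their homotopy classes form the group $KK^G(A,B)$. Two Kasparov bimodules
$(\cE,F)$ and $(\cE,\widetilde F)$ with $F\sim\widetilde F$ are joined by a
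linear homotopy.

A Kasparov bimodule $(\cE'\ot_B\cE'',F)$ is a \emph{product} of $(\cE',F')$ and
$(\cE'',F'')$ if:
\begin{itemize}
\item[(C)] $FT_\xi-(-1)^{\partial\xi}T_\xi F''$ and
$F^*T_\xi-(-1)^{\partial\xi}T_\xi F''^*$ are compact for all homogeneous
$\xi\in\cE'$;
\item[(P)] $\pi(a)[F'\ot_B1,F]\pi(a)^*$ is positive modulo compact operators for
all $a\in A$.
\end{itemize}
Condition (C) implies that $[x\ot_B1,F]$ is compact for $x\in\cK(\cE')$, because
$\theta_{\xi,\eta}\ot_B1=T_\xi T_\eta^*$. When $L^2(G)$ and the algebras are
separable, products exist and are well defined on classes. This is the setting in
which the category $KK^G$ is defined.

\subsection{The groupoid of a monoidal equivalence}\label{sgroupoid}

Let $G_1$ and $G_2$ be monoidally equivalent, with colinking groupoid $\cG$. The
indices $i,j,k,l$ range over $\{1,2\}$. We need the following structure, which is
due to De Commer \cite{DC1,DC2} and does not involve regularity. We keep the
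notations in which it is recalled in \cite[\S\S2.3--2.4]{BC}.

$\bullet$ There are nonzero von Neumann algebras $M_{ij}\subset B(H_{ij})$ and
unital normal injective *-homomorphisms
$\delta_{ij}^k:M_{ij}\to M_{ik}\mathbin{\bar\ot}M_{kj}$ such that
\[
(\delta_{ik}^l\ot\id)\delta_{ij}^k=(\id\ot\delta_{lj}^k)\delta_{ij}^l,\qquad
G_i=(M_{ii},\delta_{ii}^i),\qquad H_{ii}=L^2(G_i).
\]

$\bullet$ The left regular representation of $\cG$ is made of unitaries
$W_{ij}^k:H_{ij}\ot H_{jk}\to H_{ij}\ot H_{ik}$, and $W_{ii}^i$ is that of $G_i$.
They satisfy $\delta_{ij}^k(x)=(W_{ik}^j)^*(1\ot x)W_{ik}^j$ and the pentagon
relation
\begin{equation}\label{pent}
(W_{ij}^k)_{12}(W_{ij}^l)_{13}(W_{jk}^l)_{23}=(W_{ik}^l)_{23}(W_{ij}^k)_{12}.
\end{equation}

$\bullet$ Put $S_{ij}^k=[(1\ot H_{ik}^*)W_{ij}^k(1\ot H_{jk})]$. Then
$S_{ij}=[S_{ij}^1+S_{ij}^2]$ is a weakly dense C*-subalgebra of $M_{ij}$, one has
$S_{ii}=C_0(G_i)$, and
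\begin{equation}\label{mult}
[\delta_{ij}^k(S_{ij})(1\ot S_{kj})]=S_{ik}\ot S_{kj},\qquad
W_{ij}^k(S_{ij}\ot H_{jk})=S_{ij}\ot H_{ik}.
\end{equation}
The second formula expresses that the left regular representation is a multiplier
of $(\bigoplus S_{ij})\ot\cK(\bigoplus H_{ij})$.

\medskip
We write $L_{ij}$ for the predual of $M_{ij}$. \textbf{From now on, $G_1$ and
$G_2$ are regular.} The hypotheses being symmetric, every statement remains true
when the indices $1$ and $2$ are interchanged.

\section{Complements on colinking groupoids}

In this section we prove Proposition \ref{exchange}. Regularity enters the later
sections only through this proposition.

\subsection{Regularity}\label{sreg}

\begin{lemma}\label{reg}
For all $i,j,k$, we have $\cC(W_{ij}^k)=\cK(H_{ij},H_{ik})$.
\end{lemma}

\begin{proof}
Apply \eqref{pent} and absorb the two outer unitaries:
\begin{align*}
[\cC(W_{ik}^l)\,\cC(W_{ij}^k)]
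&=[(H_{ij}^*\ot H_{ik}^*\ot1)(W_{ik}^l)_{23}(W_{ij}^k)_{12}
   (1\ot H_{jk}\ot H_{kl})]\\
&=[(H_{ij}^*\ot H_{jk}^*\ot1)(W_{ij}^l)_{13}(1\ot H_{jk}\ot H_{jl})]
 =\cC(W_{ij}^l).
\end{align*}
For any unitary $U:H\ot K\to H\ot K'$ between nonzero spaces, absorption also
gives $[\cC(U)H]=K'$ and $[K'^*\cC(U)]=H^*$. As $G_i$ is regular,
$\cC(W_{ii}^i)=[H_{ii}H_{ii}^*]$. Hence
\[
\cC(W_{ij}^k)=[\cC(W_{ii}^k)\,\cC(W_{ii}^i)\,\cC(W_{ij}^i)]
=[\cC(W_{ii}^k)H_{ii}\,H_{ii}^*\cC(W_{ij}^i)]=[H_{ik}H_{ij}^*].\qedhere
\]
\end{proof}

\begin{lemma}\label{twist}
For all $i,j,l$, we have
$[(S_{ij}\ot1)W_{ij}^l(1\ot H_{jl})]=S_{ij}\ot H_{il}$.
\end{lemma}

\begin{proof}
It suffices to prove this with $S_{ij}^k$ in place of $S_{ij}$. We use
\eqref{pent}, absorb $(W_{jk}^l)_{23}^*$, and apply Lemma \ref{reg}:
\begin{align*}
[(S_{ij}^k\ot1)W_{ij}^l(1\ot H_{jl})]
&=[(1\ot H_{ik}^*\ot1)(W_{ij}^k)_{12}(W_{ij}^l)_{13}(1\ot H_{jk}\ot H_{jl})]\\
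&=[(1\ot H_{ik}^*\ot1)(W_{ik}^l)_{23}(W_{ij}^k)_{12}(1\ot H_{jk}\ot H_{kl})]\\
&=[(1\ot\cC(W_{ik}^l))\,W_{ij}^k(1\ot H_{jk})]\\
&=[(1\ot H_{il}H_{ik}^*)\,W_{ij}^k(1\ot H_{jk})]=S_{ij}^k\ot H_{il}.\qedhere
\end{align*}
\end{proof}

\subsection{The exchange identity}

\begin{proposition}\label{exchange}
Let $D$ be a C*-algebra and $T,T'\in M(D\ot S_{kj})$. Then
\begin{multline*}
\big[(1\ot s)\big((\id\ot\id\ot\omega)(\id\ot\delta_{kj}^j)(T)-\omega(1)T'\big)
 \ \big|\ s\in S_{kj},\ \omega\in L_{jj}\big]\\
=\big[(1\ot s)\big((\id\ot\omega)(T)\ot1-\omega(1)T'\big)
 \ \big|\ s\in S_{kj},\ \omega\in L_{kj}\big].
\end{multline*}
\end{proposition}

\begin{proof}
Represent $D$ faithfully and nondegenerately on a Hilbert space. On both sides we
may restrict to vector functionals. Put $W=W_{kj}^j$ and
$Z=T_{13}W_{23}-W_{23}T'_{12}$, so that
$(\id\ot\delta_{kj}^j)(T)-T'_{12}=W_{23}^*Z$. By the adjoint of the second formula
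in \eqref{mult}, the left-hand side is
\[
[(1\ot S_{kj}\ot H_{jj}^*)\,W_{23}^*Z\,(1\ot1\ot H_{jj})]
=[(1\ot S_{kj}\ot H_{kj}^*)\,Z\,(1\ot1\ot H_{jj})].
\]
For $\xi\in H_{kj}$, define a bounded linear map on
$B(H_{kj},H_{kj}\ot H_{kj})$ by
\[
\Phi_\xi(Y)=(1\ot1\ot\xi^*)\big(T_{13}(1\ot Y)-(1\ot Y)T'\big).
\]
Since $1\ot s\ot1$ commutes with $T_{13}$, we have
\[
(1\ot s\ot\xi^*)\,Z\,(1\ot1\ot\eta)=\Phi_\xi\big((s\ot1)W(1\ot\eta)\big),
\qquad s\in S_{kj},\ \eta\in H_{jj}.
\]
By Lemma \ref{twist}, the operators $(s\ot1)W(1\ot\eta)$ have closed span
$S_{kj}\ot H_{kj}$. The left-hand side is therefore the closed span of the
\[
\Phi_\xi(s\ot\zeta)=(\id\ot\omega_{\xi,\zeta})(T)\ot s
-\omega_{\xi,\zeta}(1)\,(1\ot s)T',\qquad s\in S_{kj},\ \xi,\zeta\in H_{kj},
\]
which is the right-hand side.
\end{proof}

\section{Continuous actions of a colinking groupoid}

In this section we show that subspaces and morphisms pass from one component of a
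$\cG$-algebra to the other by averaging.

\subsection{Averaging}

\begin{definition}\label{Galg}
A \emph{$\cG$-algebra} is a pair $A=(A_1,A_2)$ of C*-algebras with injective
*-homomorphisms $\delta_j^k:A_j\to M(A_k\ot S_{kj})$ such that
\[
[\delta_j^k(A_j)(1\ot S_{kj})]=A_k\ot S_{kj},\qquad
(\delta_k^l\ot\id)\delta_j^k=(\id\ot\delta_{lj}^k)\delta_j^l .
\]
\end{definition}

The first condition makes $\delta_j^k$ nondegenerate, so that it extends
injectively to $M(A_j)$. Each $(A_j,\delta_j^j)$ is a $G_j$-algebra. This is the
notion of continuous action of $\cG$ on $A_1\oplus A_2$ of \cite{BC}, written in
components. The pair $(\C,\C)$ is an example. By \eqref{mult}, so is
$(D\ot S_{11},D\ot S_{12})$ with $\delta_j^k=\id\ot\delta_{1j}^k$, for any
C*-algebra $D$.

\begin{notation}
For $x\in M(A_j)$, $\omega\in L_{kj}$ and $\omega'\in L_{lk}$, put
\[
\omega*x=(\id\ot\omega)\delta_j^k(x)\in M(A_k),\qquad
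\omega'*\omega=(\omega'\ot\omega)\delta_{lj}^k\in L_{lj}.
\]
\end{notation}

We have $(\omega'*\omega)(1)=\omega'(1)\omega(1)$ and
$(\omega*x)^*=\bar\omega*x^*$, where $\bar\omega(y)=\overline{\omega(y^*)}$.
Moreover
\begin{equation}\label{conv}
\omega'*(\omega*x)=(\omega'*\omega)*x,\qquad [L_{lk}*L_{kj}]=L_{lj}.
\end{equation}
The first formula is coassociativity. The second follows from the injectivity of
$\delta_{lj}^k$ and the Hahn--Banach theorem.

Let $x,y\in M(A_j)$. For $T=\delta_j^k(x)$ and $T'=\delta_j^k(y)$, coassociativity
turns Proposition \ref{exchange} into
\begin{multline}\label{key}
\big[(1\ot s)\,\delta_j^k\big(\omega*x-\omega(1)y\big)
 \ \big|\ s\in S_{kj},\ \omega\in L_{jj}\big]\\
=\big[(1\ot s)\big((\omega*x)\ot1-\omega(1)\delta_j^k(y)\big)
 \ \big|\ s\in S_{kj},\ \omega\in L_{kj}\big].
\end{multline}
We shall use it twice, with $y=0$ and with $y=x$.

\subsection{Stable pairs}

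\begin{definition}
Let $A$ be a $\cG$-algebra. A pair $X=(X_1,X_2)$ of closed subspaces
$X_j\subset M(A_j)$ is \emph{stable} if $[L_{kj}*X_j]=X_k$ for all $j,k$.
\end{definition}

\begin{proposition}\label{stable}\leavevmode
\begin{enumerate}
\item If $X_1\subset M(A_1)$ satisfies $[L_{11}*X_1]=X_1$, the pair
$(X_1,[L_{21}*X_1])$ is stable.
\item A pair $X$ is stable if and only if
$[(1\ot S_{kj})\delta_j^k(X_j)]=X_k\ot S_{kj}$ for all $j,k$. In that case we
also have $[\delta_j^k(X_j)(1\ot S_{kj})]=X_k\ot S_{kj}$.
\item The pair $A$ is stable. If $X$ and $Y$ are stable, so are $(X_1^*,X_2^*)$
and $([X_1Y_1],[X_2Y_2])$, and $X_1\subset Y_1$ if and only if
$X_2\subset Y_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part a) follows from \eqref{conv}. The assertions of c) on adjoints and
inclusions are clear from the definition.

If $X$ is stable, take $y=0$ in \eqref{key} and let $x$ range over $X_j$. We get
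\[
[(1\ot S_{kj})\delta_j^k(X_j)]=[(1\ot S_{kj})\delta_j^k(L_{jj}*X_j)]
=[L_{kj}*X_j]\ot S_{kj}=X_k\ot S_{kj}.
\]
The converse follows by slicing, and the last formula of b) by passing to $X^*$.

Now b) shows that $A$ is stable, and it applies to products because
\[
[(1\ot S_{kj})\delta_j^k(X_jY_j)]=[(X_k\ot1)(1\ot S_{kj})\delta_j^k(Y_j)]
=[X_kY_k]\ot S_{kj}.\qedhere
\]
\end{proof}

Thus an equality or inclusion between closed products of stable pairs holds for
the second components as soon as it holds for the first.

\subsection{Morphisms}

Let $A$ and $B$ be $\cG$-algebras. A pair of *-homomorphisms $f_j:A_j\to M(B_j)$
is \emph{equivariant} if $(f_k\ot\id)\delta_j^k=\delta_j^kf_j$ for all $j,k$, that
is, if
\begin{equation}\label{equiv}
f_k(\omega*a)=\omega*f_j(a),\qquad a\in A_j,\ \omega\in L_{kj}.
\end{equation}
When the $f_j$ are nondegenerate, these relations extend to multipliers. Such
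pairs are the morphisms of the category $A^{\cG}$.

\begin{proposition}\label{morph}
Every $G_1$-equivariant *-homomorphism $f_1:A_1\to M(B_1)$ belongs to a unique
equivariant pair $(f_1,f_2)$. If $f_1$ is nondegenerate (resp.\ takes its values
in $B_1$, is an isomorphism onto $B_1$), then $f_2$ has the corresponding
property.
\end{proposition}

\begin{proof}
Uniqueness follows from $A_2=[L_{21}*A_1]$. Consider the *-homomorphism
$g=(f_1\ot\id)\delta_2^1:A_2\to M(B_1\ot S_{12})$. For $a\in A_1$,
$\omega\in L_{21}$ and $\omega'\in L_{12}$, we have $\omega'*\omega\in L_{11}$, so
\[
(\id\ot\omega')\,g(\omega*a)=f_1(\omega'*\omega*a)=\omega'*\omega*f_1(a)
=(\id\ot\omega')\,\delta_2^1(\omega*f_1(a)).
\]
Hence $g(\omega*a)=\delta_2^1(\omega*f_1(a))$, and $g$ takes its values in the
C*-algebra $\delta_2^1(M(B_2))$. The *-homomorphism $f_2=(\delta_2^1)^{-1}g$
satisfies \eqref{equiv} for $j=1$. The case $j=2$ follows from \eqref{conv}, since
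$A_2=[L_{21}*A_1]$.

The pair $(f_1(A_1),f_2(A_2))$ is stable. By \ref{stable}~c), each of the
relations $[f_1(A_1)B_1]=B_1$ and $f_1(A_1)\subset B_1$ passes to $f_2$. If $f_1$
is an isomorphism, extend its inverse and use uniqueness.
\end{proof}

\begin{remarks}\label{corners}\leavevmode
\begin{enumerate}
\item A $G_1$-invariant projection $p_1\in M(A_1)$ is an equivariant
*-homomorphism $\C\to M(A_1)$. It thus determines a projection $p_2\in M(A_2)$
with $\delta_j^k(p_j)=p_k\ot1$ for all $j,k$. We call $(p_1,p_2)$ an
\emph{invariant projection}. We have $p_2=\omega*p_1$ for any state
$\omega\in L_{21}$, so finite decompositions of $1$ are preserved. If $q$ is
another invariant projection, then $\omega*(p_jxq_j)=p_k(\omega*x)q_k$ for
$\omega\in L_{kj}$. The pairs $(p_jA_jq_j)_j$ are therefore stable, and
$(p_jA_jp_j)_j$ is a $\cG$-algebra.
\item A grading of the $G_1$-algebra $A_1$ is an equivariant involutive
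automorphism. It thus determines a grading of $A_2$, and averaging preserves
degrees. Consequently the homogeneous parts of $A$ form stable pairs, and $f_2$ is
graded whenever $f_1$ is.
\end{enumerate}
\end{remarks}

\section{Induction of actions}

In this section we complete every $G_1$-algebra to a $\cG$-algebra. We then do the
same for bimodules, and finally for Kasparov bimodules.

\subsection{Equivalence of the categories of actions}

For a $G_j$-algebra $(A,\delta_A)$ and $k\neq j$, put as in \cite{BC}
\[
\Ind_{G_j}^{G_k}A=[(\id\ot\id\ot\omega)(\id\ot\delta_{jj}^k)\delta_A(a)
\mid a\in A,\ \omega\in L_{kj}]\subset M(A\ot S_{jk}).
\]

\begin{theorem}\label{thA}\leavevmode
\begin{enumerate}
\item The functors $A^{\cG}\to A^{G_j}$, $(A_1,A_2)\mapsto A_j$, are equivalences
of categories.
\item The space $\Ind_{G_j}^{G_k}A$ is a nondegenerate C*-subalgebra of
$M(A\ot S_{jk})$, and a $G_k$-algebra for $\id\ot\delta_{jk}^k$. For every
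$\cG$-algebra $(A_1,A_2)$, the map $\delta_k^j$ is a $G_k$-equivariant isomorphism
of $A_k$ onto $\Ind_{G_j}^{G_k}A_j$.
\item With $f\mapsto f\ot\id$ on morphisms, $\Ind_{G_1}^{G_2}$ and
$\Ind_{G_2}^{G_1}$ are mutually quasi-inverse equivalences between $A^{G_1}$ and
$A^{G_2}$. A natural isomorphism $A\to\Ind_{G_k}^{G_j}\Ind_{G_j}^{G_k}A$ is given
by $(\id\ot\delta_{jj}^k)\delta_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be a $G_1$-algebra, and consider the $\cG$-algebra $D$ with
$D_j=A\ot S_{1j}$. For $\omega\in L_{11}$ we have
$\omega*\delta_A(a)=\delta_A((\id\ot\omega)\delta_A(a))$, and these elements have
closed span $\delta_A(A)$. By \ref{stable}~a), the spaces
\[
X_1=\delta_A(A)\subset M(D_1),\qquad
X_2=[L_{21}*X_1]=\Ind_{G_1}^{G_2}A\subset M(D_2)
\]
form a stable pair. By \ref{stable}~c), the relations $X_1^*=X_1$,
$[X_1X_1]=X_1$ and $[X_1D_1]=D_1$ pass to the second components. So $X_2$ is a
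nondegenerate C*-subalgebra of $M(D_2)$.

We may then view $M(X_k\ot S_{kj})$ inside $M(D_k\ot S_{kj})$. By
\ref{stable}~b), $\delta_j^k(X_j)$ multiplies $X_k\ot S_{kj}$ into itself, and the
restrictions of the $\delta_j^k$ make $X$ a $\cG$-algebra. Its first component is
isomorphic to $A$ through $\delta_A$. The functor $A^{\cG}\to A^{G_1}$ is
therefore essentially surjective, and it is fully faithful by Proposition
\ref{morph}. This proves a) and the first assertion of b).

In any $\cG$-algebra, coassociativity gives, for $a\in A_1$ and
$\omega\in L_{21}$,
\[
\delta_2^1(\omega*a)=(\id\ot\id\ot\omega)(\id\ot\delta_{11}^2)\delta_1^1(a),
\qquad(\id\ot\delta_{12}^2)\delta_2^1=(\delta_2^1\ot\id)\delta_2^2 .
\]
As $A_2=[L_{21}*A_1]$, this completes b). For a morphism of $A^{\cG}$ we have
$(f_1\ot\id)\delta_2^1=\delta_2^1f_2$. Hence induction is a functor, and the
isomorphism of b) is natural. Finally, b) applied to $X$ shows that
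$\id\ot\delta_{11}^2$ is an equivariant isomorphism of $\delta_A(A)$ onto
$\Ind_{G_2}^{G_1}X_2$. This gives c).
\end{proof}

From now on we regard a $G_1$-algebra $A_1$ and its induced algebra $A_2$ as the
two components of a $\cG$-algebra $A$.

\begin{lemma}\label{count}
If $A_1$ is $\sigma$-unital, so is $A_2$. If $A_1$ and $L^2(G_2)$ are separable,
so is $A_2$.
\end{lemma}

\begin{proof}
Let $h\in A_1$ be strictly positive and let $\omega\in L_{21}$ be a state. For
every state $\phi$ of $A_2$, the functional $(\phi\ot\omega)\delta_1^2$ is a state
of $A_1$, so $\phi(\omega*h)>0$. Thus $\omega*h\in A_2$ is strictly positive.

If $A_1=[L_{12}*A_2]$ is separable, then $A_1=[L_{12}*Y]$ for a countable set
$Y\subset A_2$. By \eqref{conv}, $A_2=[L_{22}*Y]$, and $L_{22}$ is separable.
\end{proof}

\subsection{Induction of C*-modules}

Let $A$, $B$, $C$ be $\cG$-algebras. An \emph{$A$--$B$ bimodule} is a pair
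$\cE=(\cE_1,\cE_2)$ of Hilbert $B_j$-modules together with:

-- a structure of $\cG$-algebra on $(\cK(\cE_j\oplus B_j))_j$, for which the
projection onto $B$ is invariant with corner the $\cG$-algebra $B$;

-- an equivariant pair $\pi_j:A_j\to\cL(\cE_j)=M(\cK(\cE_j))$.

\noindent
In particular, $\omega*x\in\cL(\cE_k)$ is defined for $x\in\cL(\cE_j)$ and
$\omega\in L_{kj}$.

\begin{proposition}\label{modules}\leavevmode
\begin{enumerate}
\item Every $G_1$-equivariant $A_1$--$B_1$ bimodule $\cE_1$ is the first component
of an $A$--$B$ bimodule $\cE$. Every isomorphism between first components extends
uniquely.
\item If $\cE_1=\cE_1'\oplus\cE_1''$, then $\cE_2=\cE_2'\oplus\cE_2''$ and
$\omega*(x'\oplus x'')=(\omega*x')\oplus(\omega*x'')$.
\item Let $\cE'$ be an $A$--$B$ bimodule, $\cE''$ a $B$--$C$ bimodule, and
$\cE_1=\cE_1'\ot_{B_1}\cE_1''$. Then $\cE_2=\cE_2'\ot_{B_2}\cE_2''$, and the maps
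$\rho_1,\rho_2$ of \eqref{rho} form an equivariant pair. For $x\in\cL(\cE_1')$ and
$\omega\in L_{21}$,
\begin{equation}\label{tens}
\delta_1^2(x\ot_{B_1}1)=(\rho_2\ot\id)\delta_1^2(x),\qquad
\omega*(x\ot_{B_1}1)=(\omega*x)\ot_{B_2}1 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
a) Complete $N_1=\cK(\cE_1\oplus B_1)$ to a $\cG$-algebra $N$, and the projection
$q_1$ onto $B_1$ to an invariant projection $q$. By Proposition \ref{morph}, the
identity of $B_1$ identifies the corner $(q_jN_jq_j)_j$ with $B$. From
$[N_1q_1N_1]=N_1$ we get $[N_2q_2N_2]=N_2$, by \ref{stable}~c). Hence
$N_2=\cK(\cE_2\oplus B_2)$ with $\cE_2=(1-q_2)N_2q_2$. The left action and the
grading extend by \ref{morph} and \ref{corners}. An isomorphism of bimodules is an
equivariant isomorphism of the algebras $N_1$ which respects $q_1$, $B_1$, the
grading and the left action. It extends by \ref{morph}, and by uniqueness the
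extension respects the same data.

b) The projections onto $\cE_1'$ and $\cE_1''$ are invariant. By
\ref{corners}~a), they split $\cE$ into two bimodules with first components
$\cE_1'$ and $\cE_1''$, and averaging respects this splitting. Now apply a).

c) We work in the $\cG$-algebra $(\cK(\cE_j\oplus\cE_j''\oplus C_j))_j$ given by
b). Let $\rho_2$ be the extension of $\rho_1$ furnished by \ref{morph}. By
\eqref{equiv} and \ref{corners}~a), it agrees with $\pi_2''$ on $B_2$ and maps
$\cE_2'$ into $\cL(\cE_2'',\cE_2)$. Hence
\[
\cE_2'\ot_{B_2}\cE_2''\to\cE_2,\qquad\xi\ot\zeta\mapsto\rho_2(\xi)\zeta,
\]
preserves inner products and degrees. It is onto, because the relation
$[\rho_1(\cE_1')\cE_1'']=\cE_1$ passes to the second components. Under this
identification $\rho_2$ is the map \eqref{rho}. Since $\rho_2$ is
$G_2$-equivariant, $\cE_2$ carries the tensor product action. The restrictions
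$\rho_j:\cK(\cE_j')\to\cL(\cE_j)$ are nondegenerate, which gives \eqref{tens}.
Finally, \eqref{tens} shows that the pair $(\pi_j'\ot_{B_j}1)_j$ satisfies
\eqref{equiv} for $\omega\in L_{21}$. So the left action on $\cE_2$ is
$\pi_2'\ot_{B_2}1$.
\end{proof}

\subsection{Almost invariant operators}

Fix an $A$--$B$ bimodule $\cE$. The pairs $(\pi_j(A_j))_j$ and $(\cK(\cE_j))_j$ are
stable.

\begin{lemma}\label{loc}
Let $x\in\cL(\cE_j)$, $T\in\cL(\cE_k\ot S_{kj})$ and $\omega\in L_{kj}$. If
$x\sim0$, then $\delta_j^k(x)\sim0$. If $T\sim0$, then $(\id\ot\omega)(T)\sim0$.
In particular, averaging preserves the relation $\sim$.
\end{lemma}

\begin{proof}
If $x\sim0$, then \ref{stable}~b) gives
\[
(\pi_k(A_k)\ot S_{kj})\,\delta_j^k(x)\subset
[(1\ot S_{kj})\,\delta_j^k(\pi_j(A_j)x)]\subset\cK(\cE_k)\ot S_{kj}.
\]
For the second assertion, write $\omega=\omega'(s\,\cdot\,)$. Then
$\pi_k(a)(\id\ot\omega)(T)=(\id\ot\omega')((\pi_k(a)\ot s)T)$ is compact.
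\end{proof}

\begin{definition}
An operator $x\in\cL(\cE_j)$ is \emph{almost invariant} if
$\omega*x\sim\omega(1)x$ for all $\omega\in L_{jj}$.
\end{definition}

\begin{proposition}\label{almost}
Let $x\in\cL(\cE_j)$ and let $\omega\in L_{kj}$ be a state.
\begin{enumerate}
\item If $x$ is almost invariant, then $\delta_j^k(x)\sim(\omega*x)\ot1$.
\item If $x$ is almost invariant, so is $\omega*x$, and its class for $\sim$ does
not depend on $\omega$.
\item The operator $x$ is almost invariant if and only if
$\delta_j^j(x)\sim x\ot1$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Take $y=x$ in \eqref{key}. By Lemma \ref{loc}, every generator $Z$ of the
left-hand side satisfies $(\pi_k(A_k)\ot1)Z\subset\cK(\cE_k)\ot S_{kj}$. This
condition is linear and closed, so it holds for the generators of the right-hand
side. That is the assertion.

b) Slicing a) gives $\mu*x\sim\mu(1)\,\omega*x$ for all $\mu\in L_{kj}$. Take for
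$\mu$ another state, or $\mu=\nu*\omega$ with $\nu\in L_{kk}$.

c) If $\delta_j^j(x)\sim x\ot1$, slicing shows that $x$ is almost invariant.
Conversely, a) with $k=j$ gives $\delta_j^j(x)\sim(\omega*x)\ot1\sim x\ot1$.
\end{proof}

The next lemma will serve for commutators and for connections.

\begin{lemma}\label{comm}
Let $N$ be a $\cG$-algebra, $Y$ a stable pair of subspaces $Y_j\subset M(N_j)$, and
$\omega\in L_{21}$ a state. Let $x,y\in M(N_1)$ satisfy
\[
xt-ty\in N_1\quad(t\in Y_1),\qquad
(Y_2\ot S_{21})\big(\delta_1^2(y)-(\omega*y)\ot1\big)\subset N_2\ot S_{21}.
\]
Then $(\omega*x)\,t-t\,(\omega*y)\in N_2$ for all $t\in Y_2$.
\end{lemma}

\begin{proof}
Let $s\in S_{21}$ and $t\in Y_1$. Since $(1\ot s)\delta_1^2(t)\in Y_2\ot S_{21}$,
we have, modulo $N_2\ot S_{21}$,
\[
(1\ot s)\,\delta_1^2(x)\delta_1^2(t)\equiv(1\ot s)\,\delta_1^2(t)\delta_1^2(y)
\equiv(1\ot s)\,\delta_1^2(t)\,((\omega*y)\ot1).
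\]
Multiply on the right by $1\ot S_{21}$ and use
$[\delta_1^2(Y_1)(1\ot S_{21})]=Y_2\ot S_{21}$. We obtain
\[
(1\ot s)\,\delta_1^2(x)\,(t\ot s')\equiv t\,(\omega*y)\ot ss',\qquad
t\in Y_2,\ s,s'\in S_{21}.
\]
It remains to write $\omega=\omega'(s\,\cdot\,s')$ and to apply $\id\ot\omega'$.
\end{proof}

\subsection{Application to equivariant \texorpdfstring{$KK$}{KK}-theory}

\begin{theorem}\label{thB}
Let $A_1$ and $B_1$ be $G_1$-algebras, with induced algebras $A_2$ and $B_2$, and
let $\omega\in L_{21}$ be a state. The formula
\[
J_{G_2,G_1}\,[(\cE_1,F_1)]=[(\cE_2,\omega*F_1)]
\]
defines a group isomorphism $KK^{G_1}(A_1,B_1)\to KK^{G_2}(A_2,B_2)$, which does
not depend on $\omega$. Its inverse is the map $J_{G_1,G_2}$ obtained by
interchanging the indices.
\end{theorem}

\begin{proof}
We first check that $(\cE_2,F_2)$ is a Kasparov bimodule, where $F_2=\omega*F_1$.
A Hilbert module is countably generated exactly when its algebra of compact
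operators is $\sigma$-unital \cite[Chapter 6]{L}. So $\cE_2$ is countably
generated, by Lemma \ref{count}. The operator $F_2$ is odd, and the four
conditions \eqref{cycle} are obtained as follows.

-- Proposition \ref{almost} gives $\delta_2^2(F_2)\sim F_2\ot1$, as well as
$\delta_1^2(F_1)\sim F_2\ot1$.

-- Lemma \ref{loc} gives $F_2^*=\omega*F_1^*\sim F_2$.

-- Apply Lemma \ref{comm} with $N_j=\cK(\cE_j)$, with $Y_j$ the part of degree $d$
of $\pi_j(A_j)$, and with $x=(-1)^dF_1$, $y=F_1$. We get
$[F_2,\pi_2(A_2)]\subset\cK(\cE_2)$.

-- By the previous point, left multiplication by $F_2\ot1$ preserves $\sim$. Hence
\[
F_2^2\ot1\sim(F_2\ot1)\,\delta_1^2(F_1)\sim\delta_1^2(F_1^2)\sim1,
\]
and slicing gives $F_2^2\sim1$.

The class of $(\cE_2,F_2)$ is independent of $\omega$ by \ref{almost}~b). The
construction respects isomorphisms and direct sums by \ref{modules}~a) and b). The
pair $(C([0,1],B_j))_j$ is a $\cG$-algebra, and evaluation at a point of $[0,1]$
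is an equivariant pair. By \ref{modules}~c) with $\cE''=B$, the construction
commutes with evaluation, and so carries homotopies to homotopies. Thus
$J_{G_2,G_1}$ is a well defined group homomorphism, and so is $J_{G_1,G_2}$.

By \ref{modules}~a), we may compute $J_{G_1,G_2}[(\cE_2,F_2)]$ with the same
$A$--$B$ bimodule $\cE$. For a state $\omega'\in L_{12}$, the result is the class
of $(\cE_1,(\omega'*\omega)*F_1)$. But $\omega'*\omega$ is a state in $L_{11}$, so
$(\omega'*\omega)*F_1\sim F_1$. Hence $J_{G_1,G_2}J_{G_2,G_1}$ is the identity. By
symmetry, so is $J_{G_2,G_1}J_{G_1,G_2}$.
\end{proof}

\begin{proposition}\label{product}
The construction of Theorem \ref{thB} carries a product $(\cE_1,F_1)$ of
$(\cE_1',F_1')$ and $(\cE_1'',F_1'')$ to a product $(\cE_2,F_2)$ of
$(\cE_2',F_2')$ and $(\cE_2'',F_2'')$.
\end{proposition}

\begin{proof}
We have $\cE_2=\cE_2'\ot_{B_2}\cE_2''$ by \ref{modules}~c). Note that $F_1^*$ and
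$F_1''^*$ are almost invariant, by Lemma \ref{loc}.

\emph{Condition} (C). Apply Lemma \ref{comm} with
\[
N_j=\cK(\cE_j\oplus\cE_j''),\quad
Y_j=\{T_\xi\mid\xi\in\cE_j'\text{ of degree }d\},\quad
x=(-1)^dF_1\oplus0,\quad y=0\oplus F_1''.
\]
The pair $Y$ is stable because $(\rho_1,\rho_2)$ is equivariant. The first
hypothesis of the lemma is condition (C) for $F_1$. The second follows from
\ref{almost}~a) for $F_1''$, since $Y_2\subset[Y_2\,\pi_2''(B_2)]$. We obtain the
first half of (C) for $F_2$. The same argument with $F_1^*$ and $F_1''^*$ gives
the second half.

\emph{Condition} (P). Put
\[
\delta=\delta_1^2,\qquad \bar F=F_2\ot1,\qquad Q_j=F_j'\ot_{B_j}1,\qquad
P_j=[Q_j,F_j],\qquad R=\delta(Q_1)-Q_2\ot1,
\]
and let $\equiv$ denote congruence modulo $I=\cK(\cE_2)\ot S_{21}$. Let
$z,z'\in\pi_2(A_2)\ot S_{21}$ be homogeneous. By \ref{almost}~a) for $F_1$ and
$F_1^*$, we have $z\delta(F_1)\equiv z\bar F$ and $\delta(F_1)z'\equiv\bar Fz'$.
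As $[\bar F,z]$ and $[\bar F,z']$ lie in $I$, it follows that
\[
z\big(\delta(P_1)-P_2\ot1\big)z'\equiv z\,[R,\bar F]\,z'
\equiv(-1)^{\partial z'}[zRz',\bar F].
\]
By \eqref{tens}, $R=(\rho_2\ot\id)(\delta(F_1')-F_2'\ot1)$. So \ref{almost}~a) for
$F_1'$ shows that $zRz'$ belongs to $(\cK(\cE_2')\ot_{B_2}1)\ot S_{21}$. By
condition (C) for $F_2$, the last commutator lies in $I$. Therefore
\[
z\,\delta(P_1)\,z^*\equiv z\,(P_2\ot1)\,z^*\qquad
\text{for all }z\in\pi_2(A_2)\ot S_{21}.
\]
Let $(e_\lambda)$ be an approximate unit of $\pi_1(A_1)$. By \ref{stable}~b), we
have $z\delta(e_\lambda)\to z$ and $z\,\delta(\cK(\cE_1))\subset I$. Each
$e_\lambda P_1e_\lambda$ is positive modulo $\cK(\cE_1)$, so
$z\delta(P_1)z^*=\lim z\,\delta(e_\lambda P_1e_\lambda)\,z^*$ is positive modulo
$I$. Take $z=\pi_2(a)\ot s$ with $s\neq0$, and slice by a normal state which does
not vanish on $ss^*$. We find that $\pi_2(a)P_2\pi_2(a)^*$ is positive modulo
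$\cK(\cE_2)$.
\end{proof}

In the last statement, the spaces $L^2(G_j)$ and the algebras are separable, as
the definition of the Kasparov categories requires.

\begin{theorem}\label{thC}
Induction on objects and $J_{G_2,G_1}$ on morphisms define an equivalence of
categories $KK^{G_1}\to KK^{G_2}$. It sends the class of an equivariant
*-homomorphism $f_1:A_1\to B_1$ to the class of the induced *-homomorphism $f_2$.
\end{theorem}

\begin{proof}
Induction preserves separability by Lemma \ref{count}. The Kasparov bimodule
$(B_1,0)$ with left action $f_1$ is sent to $(B_2,0)$ with left action $f_2$. In
particular identities are preserved, and Proposition \ref{product} shows that we
have a functor. It is fully faithful by Theorem \ref{thB}, and essentially
surjective by Theorem \ref{thA} and Lemma \ref{count}.
\end{proof}

\begin{remark}
Our $J_{G_2,G_1}$ is the map constructed in \cite[\S4.5]{BC}. There one starts
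from the Kasparov bimodule
\[
\big(\cE_2\ot\cK(H_{12}),\ (\id\ot R_{21})\delta_1^2(F_1)\big)
\]
over $A_2\ot\cK(H_{12})$ and $B_2\ot\cK(H_{12})$, where $R_{21}$ is a
nondegenerate representation of $S_{21}$ on $H_{12}$. The factor $\cK(H_{12})$ is
then removed by equivariant Morita equivalences. By \ref{almost}~a), the operator
above is a locally compact perturbation of $(\omega*F_1)\ot1$. Removing
$\cK(H_{12})$ thus leaves $(\cE_2,\omega*F_1)$.
\end{remark}

\end{document}
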